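\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\con}{\textup{con}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title[Occupants without manifold calculus]{Occupants in simplicial complexes without manifold calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tillmann showed that the complement of a finite simplicial complex $K$ of codimension at least $3$ in a smooth manifold $M$ is the homotopy limit of the complements of thickened finite subsets of $K$. We give a direct proof of this theorem and of its connectivity estimate. The comparison map for at most $n$ occupants is a homotopy retract of a map to a finite homotopy limit, to which the Blakers--Massey theorem applies.
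\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Fix a smooth manifold $M$ without boundary and a finite simplicial complex $K\subset M$ whose closed simplices are smoothly embedded. A finite set $T\subset K$ of \emph{occupants} can be thickened to a union $V_K(T,\rho)$ of disjoint open balls in $K$, with radii given by a function $\rho$. Ordered by inclusion, these thickenings form the configuration category $\con(K)$. A point outside $K$ avoids all of them, so it defines a point in the homotopy limit of their complements. The main result of \cite{T1} says that this accounts for the whole homotopy limit.

\begin{thm}[Tillmann]\label{main}
For $\dim M-\dim K\geq 3$, the inclusions induce a weak equivalence
\[
M\setminus K\longrightarrow \holim_{(T,\rho)\in\con(K)} M\setminus V_K(T,\rho).
\]
\end{thm}

We prove this together with its quantitative form \cite[Theorem 4.1]{T1}, in which the number of occupants is bounded by $n$ (Theorem \ref{precise} below).

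The idea is to compare balls with subcomplexes. Subdivide $K$ finely, and consider the subcomplexes which are concentrated near at most $n$ points. They form a finite poset. The homotopy limit of their complements approximates $M\setminus K$ with exactly the desired connectivity, as one sees by adding the missing subcomplexes one at a time. The height of this poset is bounded independently of the subdivision. This lets us enclose its elements, monotonically, in unions of at most $n$ balls. Conversely, a union of at most $n$ very small balls lies in one of these subcomplexes. Since restricting to small balls does not change the homotopy limit, the map we want to understand is a retract of the one we have estimated.

The case of a closed submanifold is due to Tillmann and Weiss \cite{TW}, who deduce it from the manifold calculus of Goodwillie and Weiss \cite{W,GW}. See \cite{Ku} for a later treatment of manifold complements through embedding calculus. The proof in \cite{T1} rests on a separate paper \cite{T2}, which develops handle indices, polynomial functors and a convergence theorem for simplicial complexes. It also needs a rectification of the functor $V\mapsto M\setminus V$, stratified isotopy extension, and a comparison of continuous and discrete homotopy limits. None of this is used here. Apart from the Blakers--Massey theorem and general facts on homotopy limits, our main external input is the triangulability of Whitney stratified sets. It serves only to check that removing a ball has the same effect as removing a point.

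Several ideas are borrowed. Applying the Blakers--Massey theorem to cubes of complements comes from \cite{TW,T1}. The principle that small balls suffice is due to Weiss \cite[\S3]{W}; see also \cite{P,T2}. Our proof of it is special to complements, but its cofinality step follows a pattern familiar from \cite[\S5.5]{L} and \cite{A}. Choosing a finite sequence of scales in advance is an old device from \v{C}ech theory. To my knowledge, the retraction argument is new in this context.

\medskip
\noindent\textbf{Outline:} Section 2 recalls the configuration category, states the facts on homotopy limits that we quote, and compares balls with points. In section 3 we state the quantitative theorem, describe the homotopy groups of the complements, and give the proof.

\medskip
\noindent\textbf{Notation:} We put $m=\dim M$ and $\kappa=\dim K$, and assume throughout that $K\neq\emptyset$ and $m-\kappa\geq3$. We also regard $K$ as a subcomplex of the standard simplex in some $\R^q$. Diameters refer to the maximum norm of $\R^q$, and $U_r(A)$ is the set of points of $K$ at distance less than $r$ from $A$ in this norm. A map is \emph{$c$-connected} if, for all base points, it is bijective on $\pi_i$ for $i<c$ and surjective on $\pi_c$. Diagrams are contravariant unless stated otherwise.

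\section{Background}

\subsection{The configuration category}\label{balls}

In \cite[\S3.1]{T1}, the distance between two points of a closed star in $K$ is euclidean if they share a simplex. Otherwise it is the least length of a path with two segments, passing through the intersection of simplices containing the two points. Call an open ball for this distance \emph{admissible} if it lies in an open star and the inclusion is a stratified isotopy equivalence. This means that the inclusion has an inverse up to isotopy, where embeddings and isotopies preserve each closed simplex and are smooth on it.

An object $(T,\rho)$ of $\con(K)$ is a finite family of pairwise disjoint admissible balls, with set of centres $T$ and radii $\rho$. Their union is $V_K(T,\rho)$. We need only two properties.

\begin{itemize}
\item[(B1)] Admissible balls are open in $K$, contractible, and semialgebraic in $\R^q$.
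\item[(B2)] Every point of $K$ has arbitrarily small neighbourhoods which are admissible balls.
\end{itemize}

For (B1), an admissible ball is homotopy equivalent to an open star. It is semialgebraic by the Tarski--Seidenberg theorem, since it is defined by a first order formula in euclidean distances on finitely many simplices. For (B2), take a small ball about $t$. The maps $y\mapsto t+s(y-t)$, $0<s\leq1$, take the ball and the open star of $t$ into themselves. For small $s$ they take the star into the ball. So the ball is admissible.

Let $\con_{\leq n}(K)$ be the full subcategory given by $|T|\leq n$. It is equivalent to the poset
\[
\cC_n=\{V_K(T,\rho) : |T|\leq n\}
\]
of open subsets of $K$, and we work with this poset. Note that $\emptyset\in\cC_n$.

\subsection{Homotopy limits}\label{holims}

For a family $\cA$ of subsets of $K$, ordered by inclusion, put
\[
H(\cA)=\holim_{A\in\cA}M\setminus A .
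\]
This is the space of maps $f\colon|\cA|\to M$ which take each simplex $A_0\subset\dots\subset A_r$ of the nerve into $M\setminus A_0$. The \emph{canonical map} $M\setminus K\to H(\cA)$ is the inclusion of the constant maps with value outside $K$.

Call an order preserving map $g\colon\cA\to\cB$ between two such families an \emph{enlargement} if $A\subset g(A)$ for all $A$. It induces
\[
g^*\colon H(\cB)\to H(\cA),\qquad f\mapsto f\circ|g|,
\]
and $g^*$ commutes with the canonical maps. If $g$ and $g'$ are enlargements with $g(A)\subset g'(A)$ for all $A$, then $g^*\simeq g'^*$. Indeed, the usual homotopy from $|g|$ to $|g'|$ moves the simplex $A_0\subset\dots\subset A_r$ within simplices all of whose vertices contain $A_0$. For the inclusion of a subfamily, $g^*$ is the restriction map, which is a fibration.

We quote five general results.

\begin{itemize}
\item[(H1)] \emph{Cofinality} \cite[XI.9.2, XI.7.2]{BK}. Let $p\colon\cA\to\cB$ be a functor such that every comma category $b\downarrow p$ has contractible nerve. Then restriction along $p$ preserves homotopy limits of diagrams of spaces, and derived limits $\lim^s$ of diagrams of abelian groups. In particular, if $\cB$ has a terminal object, then the homotopy limit is the value there, and $\lim^s=0$ for $s>0$.

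\item[(H2)] \emph{Kan extension} \cite[\S9]{DK}, \cite[Theorem 6.14]{Du}. Let $X$ be a diagram of spaces on a poset $\cB$, and let $\cA$ be a full subposet. Suppose that $X(b)\to\holim_{a\in\cA,\,a\leq b}X(a)$ is a weak equivalence for all $b\in\cB$. Then so is $\holim_\cB X\to\holim_\cA X$.

\item[(H3)] \emph{Collapse of the Bousfield--Kan spectral sequence} \cite[XI.7.1, IX.5]{BK}. Let $X$ be a diagram of based path connected spaces. Suppose that $\lim^1\pi_1X$ is trivial and that $\lim^s\pi_jX=0$ for $s>0$ and $j\geq2$. Then $\holim X$ is path connected, and $\pi_j\holim X\cong\lim\pi_jX$ for $j\geq1$.

\item[(H4)] \emph{Open covers} \cite[Theorem A.3.1]{L}. Let $a\mapsto Y_a$ be a covariant functor from a poset to the open subsets of a space $Y$. Suppose that for each $y\in Y$ the subposet $\{a:y\in Y_a\}$ has contractible nerve. Then $\hocolim_a Y_a\to Y$ is a weak equivalence.

\item[(H5)] \emph{Blakers--Massey} \cite[Theorem 2.3]{G}. Let $S\mapsto X_S$, $S\subset\{1,\dots,r\}$, be a covariant cube of spaces, $r\geq1$, whose two-dimensional faces are homotopy pushouts. If each $X_\emptyset\to X_{\{i\}}$ is $k$-connected, then $X_\emptyset\to\holim_{S\neq\emptyset}X_S$ is $(1+r(k-1))$-connected.
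\end{itemize}

\subsection{Balls and points}

Two balls may touch, and different simplices may be tangent in $M$. The following lemma therefore needs a proof.

\begin{lem}\label{points}
Let $V\in\cC_n$, and let $T\subset V$ consist of one point from each component. Then the inclusion $M\setminus V\to M\setminus T$ is a weak equivalence.
\end{lem}

\begin{proof}
We may assume that $M$ is connected. By (B1) and \cite[\S9.7]{BCR}, the set $K\subset\R^q$ has a finite Whitney stratification in which $V$, the points of $T$ and all simplices are unions of strata. Two incident strata lie in a common closed simplex, which is smoothly embedded in $M$. So they satisfy the Whitney conditions in $M$ too. Adding the open stratum $M\setminus K$ gives a Whitney stratification of $M$. A Whitney stratified set has a triangulation in which every stratum is a union of open simplices (\cite{Ma} with \cite{Go} or \cite[\S7]{Ve}). Choose such a triangulation of $M$.

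In its barycentric subdivision, let $C$ and $D$ be the full subcomplexes spanned by the vertices in $V$ and by the vertices outside $V$, respectively. Then $T\subset C\subset V$ and $D\subset M\setminus V$, and $C$ is finite. Each point outside $C\cup D$ lies on a unique segment from $C$ to $D$ within a simplex. The interior of that segment lies in one open simplex, hence entirely inside or entirely outside $V$. Sliding along the segments deformation retracts $V$ onto $C$. Sliding the other way deformation retracts both $M\setminus V$ and $M\setminus C$ onto $D$. Thus the components of $C$ are contractible, and it remains to consider $M\setminus C\to M\setminus T$.

The closed sets $C$ and $T$ lie in $K$, a finite union of submanifolds of codimension at least $3$. By transversality, both complements are connected and have the same fundamental group as $M$. Their universal covers are therefore their preimages in the universal cover $\tilde M$. The preimage of $C$ is a locally finite disjoint union of compact contractible polyhedra $C'$, each containing exactly one point $t$ over $T$. By excision and duality \cite[VIII.7.2]{Do}, the relative homology of the two covers is the direct sum of the groups
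\[
H_k(\tilde M\setminus t,\tilde M\setminus C')\cong H^{m-k}(C',t)=0.
\]
Whitehead's theorem finishes the proof.
\end{proof}

\section{The main theorem}

\subsection{The formulation with restricted cardinalities}

\begin{thm}\label{precise}
For every $n\geq0$, the canonical map
\[
M\setminus K\longrightarrow\holim_{(T,\rho)\in\con_{\leq n}(K)}M\setminus V_K(T,\rho)
\]
is $c_n$-connected, where $c_n=1+(n+1)(m-\kappa-2)$.
\end{thm}

This implies Theorem \ref{main}. Indeed, $H(\bigcup_n\cC_n)$ is the limit of the tower of fibrations formed by the spaces $H(\cC_n)$. Since $c_n\to\infty$, the Milnor sequence shows that the map from $M\setminus K$ to this limit is a weak equivalence.

\begin{rmk}
Compactness of $K$ is implicit in \cite{T1}, where it is used in \S4.3, and it cannot be dropped. For $K=\Z\subset\R^3$ the group $\pi_2(M\setminus K)$ is countable, whereas $\pi_2$ of the homotopy limit maps onto $\prod_{\Z}\Z$.
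\end{rmk}

\begin{rmk}
The proof applies to any collection of sets satisfying (B1) and (B2) in place of the admissible balls.
\end{rmk}

\subsection{A functor on finite sets}

Fix $W\in\cC_n$, a base point $*\in M\setminus K$ and an integer $j\geq2$. Let $\cF$ be the category of maps $\lambda\colon I\to\pi_0W$, where $I$ is a set with at most $n$ elements. Its morphisms are the maps of sets over $\pi_0W$. For an object $\lambda$, let $W^\lambda\subset W^I$ be the product of the components $\lambda(i)$, $i\in I$. This space is contractible.

Every $V\in\cC_n$ with $V\subset W$ determines an object $p(V)=(\pi_0V\to\pi_0W)$ of $\cF$. The next lemma says that the homotopy groups of $M\setminus V$ depend functorially on $p(V)$ alone. The reason is that points in a manifold of dimension at least $3$ cannot braid.

\begin{lem}\label{factor}
There are a contravariant functor $G$ from $\cF$ to abelian groups and isomorphisms $\pi_j(M\setminus V,*)\cong G(p(V))$, natural in $V\in\cC_n$ with $V\subset W$.
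\end{lem}

\begin{proof}
Put $M_0=M\setminus\{*\}$, and let $I$ be a finite set. As $x\in M_0^I$ runs through the injective tuples, the spaces $M\setminus x(I)$ form a fibre bundle with section $*$ \cite{FN}. So the groups $\pi_j(M\setminus x(I),*)$ form a local system. For every open $O\subset M_0$, the non-injective tuples in $O^I$ form a finite union of closed submanifolds of codimension $m\geq3$. Removing them induces an equivalence of fundamental groupoids. Hence local systems, their morphisms and their flat sections extend uniquely from the injective tuples to $O^I$. In particular, we obtain a local system $A_I$ on all of $M_0^I$.

A based map $\alpha\colon S^j\to M$ defines an element of $A_I(x)$ for every injective $x$ avoiding its image. These elements extend to a flat section $\alpha_I$ of $A_I$ over $(M\setminus\alpha(S^j))^I$. For any tuple $x$, injective or not,
\[
\pi_j(M\setminus x(I),*)\to A_I(x),\qquad[\alpha]\mapsto\alpha_I(x),
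\]
is a well defined homomorphism. Indeed, a homotopy avoiding $x$ also avoids the injective tuples near $x$, where the assertion is clear.

Now let $\phi\colon J\to I$ be a map. For injective $x$ we can therefore define $\phi^*\colon A_I(x)\to A_J(x\phi)$ by
\begin{equation}\label{phi}
\phi^*(\alpha_I(x))=\alpha_J(x\phi).
\end{equation}
Both $\alpha_I$ and $\alpha_J$ are flat, so this is a morphism of local systems. It extends to all $x\in M_0^I$. By flatness, \eqref{phi} then holds for every $x$ avoiding $\alpha$. It follows that $(\phi\psi)^*=\psi^*\phi^*$, since both sides agree at injective tuples. Choose a point in each component of $W$, giving a map $w\colon\pi_0W\to W$. We get a functor by setting $G(\lambda)=A_I(w\lambda)$.

Given $V$ with $p(V)=(\lambda\colon I\to\pi_0W)$, let $x\colon I\to V$ select a point in each component. Lemma \ref{points} and parallel transport in the contractible space $W^\lambda$ give
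\[
\pi_j(M\setminus V,*)\cong A_I(x)\cong A_I(w\lambda)=G(\lambda).
\]
To check naturality, let $V'\subset V$ induce $\phi\colon J\to I$ on components, and let $x'\colon J\to V'$ be the selected points. Let $\alpha$ be a based sphere in $M\setminus V$. By \eqref{phi}, its two images in $G(\lambda\phi)$ are the transports of $\alpha_J(x\phi)$ and of $\alpha_J(x')$ within $W^{\lambda\phi}$. The tuples $x\phi$ and $x'$ are joined by a path in $V^\phi\subset W^{\lambda\phi}$, along which $\alpha_J$ is defined and flat. So the two images agree.
\end{proof}

\subsection{Proof of the main theorem}

Fix $n$ and write $\cC=\cC_n$. For $\epsilon>0$, cut $\R$ into the points of $\epsilon\Z$ and the open intervals between them. The products of these pieces cut $\R^q$ into boxes. A \emph{cell} is a nonempty intersection of a box with an open simplex of $K$. The cells are relatively open convex polytopes of dimension at most $\kappa$ and diameter at most $\epsilon$, and they subdivide $K$. A \emph{subcomplex} is a closed union of cells. We use two posets:
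\begin{itemize}
\item $\cD^\epsilon$ consists of the subcomplexes which are unions of at most $n$ sets of diameter at most $3\epsilon$;
\item $\cC^\epsilon$ consists of the $V\in\cC$ whose components have diameter at most $\epsilon$.
\end{itemize}
Sending $V$ to the union of the closures of the cells which meet $V$ defines an enlargement $g\colon\cC^\epsilon\to\cD^\epsilon$.

By Lemma \ref{enlarge} below, there is also an enlargement $h\colon\cD^\epsilon\to\cC$ if $\epsilon$ is small. Consider
\[
M\setminus K\xrightarrow{\ a\ }H(\cC)\xrightarrow{\ h^*\ }H(\cD^\epsilon)\xrightarrow{\ g^*\ }H(\cC^\epsilon),
\]
where $a$ is the map of Theorem \ref{precise}. The composite $h^*a$ is the canonical map, which is $c_n$-connected by Lemma \ref{finite}. Since $V\subset hg(V)$, the composite $g^*h^*$ is homotopic to the restriction map, which is a weak equivalence by Lemma \ref{small}. So $h^*$ is injective on $\pi_0$ and on all homotopy groups at all base points. Therefore $a$ is injective on $\pi_i$ whenever $h^*a$ is, and surjective on $\pi_i$ whenever $h^*a$ is. Thus $a$ is $c_n$-connected, and Theorem \ref{precise} is reduced to the following three lemmas.

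\begin{lem}\label{finite}
The canonical map $M\setminus K\to H(\cD^\epsilon)$ is $c_n$-connected.
\end{lem}

\begin{proof}
Let $\cL$ be the finite poset of all subcomplexes. Its greatest element is $K$, so $M\setminus K\to H(\cL)$ is a weak equivalence. The subposet $\cD^\epsilon$ is closed downwards, and we can pass from it to $\cL$ by repeatedly adding a minimal missing element $L$. It suffices to show that the restriction map $H(\cD\cup\{L\})\to H(\cD)$ at each such step is $c_n$-connected.

A chain in $\cD\cup\{L\}$ lies in $\cD$ or in $\cL_{\leq L}$, and these posets intersect in $\cL_{<L}$. So the restriction map is a pullback of the fibration
\begin{equation}\label{match}
H(\cL_{\leq L})\to H(\cL_{<L}).
\end{equation}
Let $e_1,\dots,e_r$ be the cells of $L$ which are not in the closure of another cell of $L$. Their closures cover $L$, and $L\notin\cD^\epsilon$, so $r\geq n+1$. For $S\subset\{1,\dots,r\}$ put $L_S=L\setminus\bigcup_{i\in S}e_i$. Among the $L_S$ with $S\neq\emptyset$ which contain a given proper subcomplex of $L$, there is a smallest one. By (H1), the map \eqref{match} is thus equivalent to
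\[
M\setminus L\to\holim_{S\neq\emptyset}M\setminus L_S .
\]
Each two-dimensional face of the cube $S\mapsto M\setminus L_S$ consists of two open sets, their intersection and their union. So it is a homotopy pushout. Moreover, $M\setminus L$ is obtained from $M\setminus L_{\{i\}}$ by removing $e_i$, a submanifold of codimension at least $m-\kappa$ which is closed in $M\setminus L_{\{i\}}$. By transversality the inclusion is $(m-\kappa-1)$-connected. By (H5), the connectivity of \eqref{match} is at least $1+r(m-\kappa-2)\geq c_n$.
\end{proof}

\begin{lem}\label{enlarge}
For small $\epsilon$ there is an enlargement $h\colon\cD^\epsilon\to\cC$.
\end{lem}

\begin{proof}
We first claim that for each $\delta>0$ there is a $\delta'\in(0,\delta)$ with this property: for every $T\subset K$ with $|T|\leq n$, some $V\in\cC$ satisfies
\[
U_{2\delta'}(T)\subset V\subset U_\delta(T).
\]
For $T=\emptyset$ take $V=\emptyset$. Any other $T$ is the set of entries of a tuple in $K^n$, and we use the same letter for a tuple and its set of entries. For $x\in K^n$, (B2) provides $V_x\in\cC$ and $r_x\in(0,\delta/2)$ with $U_{3r_x}(x)\subset V_x\subset U_{\delta/2}(x)$. If each entry of $y\in K^n$ is at distance less than $r_x$ from the corresponding entry of $x$, then $U_{2r_x}(y)\subset V_x\subset U_\delta(y)$. Finitely many of these neighbourhoods cover $K^n$. The least of the corresponding $r_x$ serves as $\delta'$.

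A set of diameter at most $3\epsilon$ meets at most $7^q$ boxes, and a box contains at most $2^q$ cells. So every $L\in\cD^\epsilon$ has at most $b=14^qn$ cells, whatever the value of $\epsilon$. Put $\delta_{b+1}=1$ and $\delta_k=(\delta_{k+1})'$ for $k=b,\dots,0$. Now take $\epsilon<\delta_0/3$.

Let $L\in\cD^\epsilon$ have $k$ cells. There is a set $T\subset L$ with $|T|\leq n$ and $L\subset U_{\delta_0}(T)$. By the claim we can choose $h(L)\in\cC$ with
\[
U_{\delta_k}(L)\subset U_{2\delta_k}(T)\subset h(L)\subset U_{\delta_{k+1}}(T)\subset U_{\delta_{k+1}}(L).
\]
Then $L\subset h(L)$. A proper subcomplex $L'\subset L$ has $k'<k$ cells, so
\[
h(L')\subset U_{\delta_{k'+1}}(L')\subset U_{\delta_k}(L)\subset h(L).\qedhere
\]
\end{proof}

\begin{lem}\label{small}
The restriction map $H(\cC)\to H(\cC^\epsilon)$ is a weak equivalence.
\end{lem}

\begin{proof}
Fix $W\in\cC$ and put $\cQ=\{V\in\cC^\epsilon:V\subset W\}$. By (H2), it suffices to show that $M\setminus W\to H(\cQ)$ is a weak equivalence.

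We first check that $p\colon\cQ\to\cF$ satisfies the hypothesis of (H1). For $\lambda\colon I\to\pi_0W$ in $\cF$, the category $\lambda\downarrow p$ is the poset of pairs $(V,\phi)$, where $V\in\cQ$ and $\phi\colon I\to\pi_0V$ lifts $\lambda$. Assign to such a pair the contractible open subset $V^\phi$ of $W^\lambda$. For $x\in W^\lambda$, the pairs with $x\in V^\phi$ correspond to the $V\in\cQ$ containing $x(I)$. By (B2), and since $|I|\leq n$, these form a nonempty downward directed poset. Its nerve is contractible, so (H4) gives
\[
|\lambda\downarrow p|\simeq\hocolim_{(V,\phi)}V^\phi\simeq W^\lambda\simeq\text{point}.
\]

The nerve of $\cQ$ is contractible because $\emptyset\in\cQ$. Hence $H(\cQ)$ splits according to the components of $M$, and we can treat one component $M'$ at a time. Choose $*\in M'\setminus K$. By Lemma \ref{points}, the spaces $M'\setminus W$ and $M'\setminus V$ for $V\in\cQ$ are path connected, with fundamental group $\pi_1M'$. Thus the diagram of fundamental groups on $\cQ$ is constant. Its $\lim^1$ is trivial, and its limit is $\pi_1(M'\setminus W)$.

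For $j\geq2$ we use Lemma \ref{factor}. Since $W$ has at most $n$ components, $p(W)$ is a terminal object of $\cF$. So (H1) gives
\[
{\lim_{\cQ}}^s\,\pi_j(M'\setminus V)\;\cong\;{\lim_{\cF}}^s\,G\;\cong\;
\begin{cases}\pi_j(M'\setminus W)&s=0,\\ 0&s>0.\end{cases}
\]
By naturality in Lemma \ref{factor}, the isomorphism for $s=0$ is induced by the inclusions $M'\setminus W\to M'\setminus V$. Now (H3) shows that $M'\setminus W\to\holim_{V\in\cQ}M'\setminus V$ is a weak equivalence.
\end{proof}

\end{document}
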